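# Stable commutator length of a nonseparating Dehn twist: the exact hyperelliptic value and a new general bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nonseparating Dehn twist has stable commutator length exactly $g/(2(g+1)(2g+1))$ in the hyperelliptic mapping class group of genus $g$. In particular, its value in the genus two mapping class group is $1/15$. In the full mapping class group of genus $g\ge3$ we improve the best known upper bound from $1/(10g-10)$ to $1/(12g-12)$, and further for large $g$.

## 1. Introduction

Let $\mathcal M_g$ be the mapping class group of the closed oriented surface $\Sigma_g$, $g\ge 2$, and let $\mathcal H_g$ be its hyperelliptic subgroup. Recall that $\mathcal H_2=\mathcal M_2$. Let $\mathcal M_0^m$ be the mapping class group of the sphere with $m\ge4$ unordered marked points, with its standard half twists $\sigma_1,\dots,\sigma_{m-1}$.

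We write $t_c$ for the right-handed Dehn twist about $c$. Let $s_0$ be a nonseparating curve, and for $1\le h\le g-1$ let $s_h$ bound a subsurface of genus $h$. When we work in $\mathcal H_g$, these curves are invariant under the hyperelliptic involution.

### Previous results

In the hyperelliptic group the best bounds known to us are

$$\frac1{8g+4}\ \le\ \operatorname{scl}_{\mathcal H_g}(t_{s_0})\ \le\ \frac1{2(2g+3+1/g)}.$$

The lower bound is due to Monden [Mo1]. The upper bound is the main estimate of Calegari, Monden and Sato [CMS], and it also holds in $\mathcal M_g$. A remark in Section 5 of the arXiv version of [CMS] displays the analogous formula for $\mathcal M_0^m$ with an equality sign, but the argument it refers to gives only an upper bound.

In the full group, for $g\ge3$, the best bounds known to us are

$$\frac1{18g-6}\ \le\ \operatorname{scl}_{\mathcal M_g}(t_{s_0})\ \le\ \frac1{10g-10}.$$

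The lower bound is due to Endo–Kotschick [EK] and Korkmaz [Ko]. The upper bound is due to Monden [Mo2], who deduced that $\operatorname{scl}_{\mathcal M_g}(t_{s_0})<\operatorname{scl}_{\mathcal H_g}(t_{s_0})$ for $g\ge8$.

For separating twists, [Mo1] gives $\operatorname{scl}_{\mathcal H_g}(t_{s_h})\ge h(g-h)/(g(2g+1))$, and [CMS] gives $\operatorname{scl}_{\mathcal M_2}(t_{s_1})\ge1/5$. The argument of Monden and Yoshihara [MY] gives $\operatorname{scl}_{\mathcal H_g}(t_{s_1})\le 3(2g-1)/((g+1)(2g+1))$.

### New results

**Theorem A.** For all $m\ge4$ and $g\ge2$,

$$\operatorname{scl}_{\mathcal M_0^m}(\sigma_1)=\frac{m-2}{2m(m-1)},\qquad \operatorname{scl}_{\mathcal H_g}(t_{s_0})=\frac{g}{2(g+1)(2g+1)}=\frac1{2(2g+3+1/g)}.$$

In particular, $\operatorname{scl}_{\mathcal M_2}(t_{s_0})=1/15$.

**Theorem B.** Let $g\ge3$ and $q=\max\{0,\lfloor (g-5)/22\rfloor\}$. Then

$$\operatorname{scl}_{\mathcal M_g}(t_{s_0})\le\frac1{12(g-1)+4q}.$$

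In particular, $\limsup_{g\to\infty} g\cdot\operatorname{scl}_{\mathcal M_g}(t_{s_0})\le 11/134<1/12$.

It follows that $\operatorname{scl}_{\mathcal M_g}(t_{s_0})<\operatorname{scl}_{\mathcal H_g}(t_{s_0})$ for every $g\ge3$, that is, whenever the two groups differ. We do not determine the exact value in $\mathcal M_g$ for $g\ge3$.

**Theorem C.** For $g\ge2$ and $1\le h\le g-1$,

$$\operatorname{scl}_{\mathcal H_g}(t_{s_h})\ge\frac{(2h+1)(2g-2h+1)}{(2g+1)(2g+2)},\qquad \operatorname{scl}_{\mathcal H_g}(t_{s_1})\le\frac3{2g}+\frac3{(g+1)(2g+1)}.$$

Hence $\operatorname{scl}_{\mathcal H_g}(t_{s_1})=\frac{3}{2g}+O(g^{-2})$, and $\operatorname{scl}_{\mathcal M_2}(t_{s_1})\ge3/10$.

The earlier lower bounds in $\mathcal H_g$ come from signatures. Ours come from an average of fractional Dehn twist coefficients. Theorem B rests on Lemma 5, which combines a one-holed torus relation with an overlapping lantern relation while using the defect only once.

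## 2. Preliminaries

For a homogeneous quasimorphism $\phi$ on a group $G$, put

$$\delta(x,y)=\phi(x)+\phi(y)-\phi(xy),\qquad D(\phi)=\sup_{x,y}|\delta(x,y)|.$$

We use the following standard facts [Ca, Chapter 2].

* The function $\phi$ is conjugation invariant and additive on commuting elements.
* On a product of $b\ge1$ commutators, $|\phi|\le(2b-1)D(\phi)$.
* (Bavard duality [Ba].) If a positive power of $x$ lies in $[G,G]$, then $\operatorname{scl}_G(x)=\sup|\phi(x)|/(2D(\phi))$. The supremum is over homogeneous quasimorphisms of positive defect.

The groups $\mathcal M_g$, $\mathcal H_g$ and $\mathcal M_0^m$ have finite abelianization, so duality applies to all their elements.

**Lemma 1.** Let $B$ be a compact connected oriented surface with nonempty boundary and $\chi(B)<0$. Suppose a homomorphism $\pi_1(B)\to G$ sends the oriented boundary components to the conjugacy classes of $x_1,\dots,x_p$. Then

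$$\Big|\sum_i\phi(x_i)\Big|\le-\chi(B)\,D(\phi).$$

*Proof.* Let $b$ be the genus of $B$. After replacing the $x_i$ by conjugates, $x_1\cdots x_p$ is a product of $b$ commutators. If $b\ge1$, the sum is bounded by $((p-1)+(2b-1))D(\phi)$. If $b=0$, the equation $x_1\cdots x_{p-1}=x_p^{-1}$ gives the bound $(p-2)D(\phi)$. ∎

By the Birman–Hilden theorem [FM, §9.4], there is a surjection $\mathcal H_g\to\mathcal M_0^{2g+2}$ whose kernel is central of order two. It sends $t_{s_0}$ to a conjugate of $\sigma_1$. For $h\ge1$ it sends $t_{s_h}$ to the square of a twist about a curve enclosing $2h+1$ marked points.

This surjection preserves scl. Homomorphisms do not increase scl. Conversely, if the image of $x^n$ is a product of $b$ commutators, then $x^{2n}$ is a product of $2b$ commutators.

## 3. Lower bounds on the sphere

Say that a curve on the marked sphere has *type $k$* if it separates $k$ marked points from the other $m-k$. Let $P\subset\mathcal M_0^m$ be the pure mapping class group, a normal subgroup of finite index.

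**Proposition 2.** There is a homogeneous quasimorphism $\Psi$ on $P$ with $D(\Psi)\le1$ such that

$$\Psi(t_\gamma)=\frac{k(m-k)}{m(m-1)}$$

for every curve $\gamma$ of type $k$, $2\le k\le m-2$.

*Proof.* Let $S$ be the sphere with $m$ boundary components $\partial_1,\dots,\partial_m$. Let $\widetilde P$ be its mapping class group relative to the boundary. Capping with marked discs gives a surjection $\widetilde P\to P$. Its kernel is generated by the central elements $t_{\partial_i}$ [FM, §3.6].

*Step 1: fractional Dehn twist coefficients.* We recall their description as translation numbers (see [Ma], [IK]).

Give $S$ a hyperbolic metric with geodesic boundary. Its universal cover, together with its ideal points, is a closed disc. Fix a lift $L$ of $\partial_i$, and let $I$ be the complement of the closure of $L$ in the boundary circle of this disc. A generator $z$ of the deck stabilizer of $L$ acts on the open interval $I$ without fixed points. We may therefore identify $I$ with $\mathbb R$ so that $z$ is translation by $1$.

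A representative of $f\in\widetilde P$ has a unique lift fixing $L$ pointwise. This lift commutes with $z$ and extends to the disc. Its action on $I$ depends only on $f$, because a lifted isotopy fixes the boundary geodesics and moves points a bounded distance. So $\widetilde P$ acts on $\mathbb R$ by increasing homeomorphisms commuting with translation by $1$.

On the group of all such homeomorphisms, translation number is a homogeneous quasimorphism of defect $1$ [Ca, §2.3.3]. Let $c_i$ be its pullback to $\widetilde P$. Then $D(c_i)\le1$.

The twist $t_{\partial_i}$ agrees with $z^{\pm1}$ on the ideal points. Choose the generator $z$ so that $c_i(t_{\partial_i})=1$.

Suppose a representative of $f$ fixes pointwise an arc from $\partial_i$ to a different boundary component. Lift the arc starting on $L$. Its other endpoint is a fixed point of $f$ in $I$, so $c_i(f)=0$. This applies to $t_{\partial_j}$ for $j\ne i$, using an arc to a third boundary component. It also applies to $t_\gamma$ when each side of $\gamma$ contains at least two boundary components. Thus, for such $\gamma$ and for all $j$,

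$$\sum_i c_i(t_{\partial_j})=1,\qquad \sum_i c_i(t_\gamma)=0. \tag{1}$$

*Step 2: a homomorphism.* For $i<j$, fill in all boundary components except $\partial_i$ and $\partial_j$ with unmarked discs. The result is an annulus, whose mapping class group is $\mathbb Z$. This gives a homomorphism $\ell_{ij}:\widetilde P\to\mathbb Z$. It sends $t_\gamma$ to $1$ if $\gamma$ separates $\partial_i$ from $\partial_j$, and to $0$ otherwise. So $\ell=\sum_{i<j}\ell_{ij}$ satisfies

$$\ell(t_{\partial_j})=m-1,\qquad \ell(t_\gamma)=k(m-k)\quad\text{for $\gamma$ of type $k$}. \tag{2}$$

*Step 3: descent to $P$.* Define

$$\Psi=\frac{\ell}{m(m-1)}-\frac1m\sum_{i=1}^m c_i .$$

This is a homogeneous quasimorphism on $\widetilde P$ of defect at most $1$. By (1) and (2) it vanishes on each $t_{\partial_j}$. These twists are central, so $\Psi$ is constant on cosets of the subgroup they generate. Hence $\Psi$ descends to $P$, and (1) and (2) give the stated values. ∎

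The formula for $\Psi$ is modelled on the standard relation $\sum_i\psi_i=\sum_k\frac{k(m-k)}{m-1}D_k$ between cotangent classes and boundary divisors on $\overline M_{0,m}$. Baykur [By] used Milnor–Wood inequalities in a related way for boundary twists.

**Corollary 3.** If $\gamma$ has type $k$ with $2\le k\le m-2$, then

$$\operatorname{scl}_{\mathcal M_0^m}(t_\gamma)\ge\frac{k(m-k)}{2m(m-1)}.$$

*Proof.* Suppose that $t_\gamma^n$ is a product of $b$ commutators, with $n,b\ge1$. Let $B$ have genus $b$ and one boundary component. There is a homomorphism $\rho:\pi_1(B)\to\mathcal M_0^m$ sending the boundary to $t_\gamma^n$.

Let $B'\to B$ be the regular cover corresponding to $\rho^{-1}(P)$, and let $d$ be its degree. Since $t_\gamma^n\in P$, the surface $B'$ has $d$ boundary components, each of degree one over $\partial B$. Each is sent to an $\mathcal M_0^m$-conjugate of $t_\gamma^n$, that is, to the $n$th power of a right-handed twist of type $k$. Lemma 1, applied to $B'$ and $\Psi$, gives

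$$dn\,\frac{k(m-k)}{m(m-1)}\le-\chi(B')=d(2b-1).$$

Therefore $b/n\ge k(m-k)/(2m(m-1))$. ∎

## 4. Proofs of Theorems A and C

*Proof of Theorem A.* The element $\sigma_1^2$ is a twist of type $2$. Corollary 3 therefore gives

$$\operatorname{scl}_{\mathcal M_0^m}(\sigma_1)\ge\frac{m-2}{2m(m-1)}.$$

For the reverse inequality we recall the argument of [CMS]. Let $\phi$ be a homogeneous quasimorphism on $\mathcal M_0^m$. Put $u_1=\sigma_1^2$, $u_{m-1}=\sigma_{m-1}^2$, and $u_i=\sigma_i$ for $1<i<m-1$. The relation $\sigma_1\cdots\sigma_{m-2}\sigma_{m-1}^2\sigma_{m-2}\cdots\sigma_1=1$ gives

$$u_1\cdots u_{m-1}=(\sigma_{m-2}\cdots\sigma_2)^{-1}.$$

The element $(\sigma_{m-2}\cdots\sigma_2)^{m-2}$ is a twist of type $m-2$, so it is conjugate to $\sigma_1^2$. Hence

$$\phi(u_1\cdots u_{m-1})=-\frac2{m-2}\phi(\sigma_1).$$

Let $x=u_1u_3\cdots$ and $y=u_2u_4\cdots$. Since $u_i$ and $u_j$ commute for $|i-j|\ge2$, commutations and cyclic permutations carry $u_1\cdots u_{m-1}$ to $xy$ (see [CMS, §5] or [MY, §3]). Also $\phi(x)+\phi(y)=(m+1)\phi(\sigma_1)$. Thus

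$$D(\phi)\ge|\delta(x,y)|=\Big(m+1+\frac2{m-2}\Big)|\phi(\sigma_1)|=\frac{m(m-1)}{m-2}|\phi(\sigma_1)|. \tag{3}$$

Bavard duality gives the matching upper bound. Taking $m=2g+2$ gives the statement for $\mathcal H_g$. ∎

*Proof of Theorem C.* Put $m=2g+2$. The image of $t_{s_h}$ is the square of a twist of type $2h+1$, so the lower bound follows from Corollary 3.

For the upper bound, write $m=3n-1+r$ with $r\in\{0,1,2\}$. Build a connected bipartite graph in the sphere as follows.

* Draw $n$ concentric circles, each with one black vertex and one white vertex.
* Join the white vertex of each circle, except the outermost, to the black vertex of the next circle outwards.
* Attach a path with $r$ edges to the white vertex of the outermost circle, on its outer side.

The graph has $m$ edges. By the Riemann existence theorem [LZ, Chapters 1–2], it is $f^{-1}([0,1])$ for a rational map $f$ of degree $m$, unbranched outside $\{0,1,\infty\}$. The local degrees over these three points are the valences of the vertices and half the numbers of sides of the faces.

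The innermost face has $2$ sides, the intermediate faces have $6$, and the outer face has $2+2r$. All local degrees are therefore at most $3$, and exactly two of them equal $2$. One of these occurs at the innermost black vertex. The other occurs at the outermost white vertex if $r=0$, in the outer face if $r=1$, and at the middle vertex of the path if $r=2$. By Riemann–Hurwitz, exactly $m-2$ points have local degree $3$.

Let $B$ be the sphere minus small discs about $0,1,\infty$. The family of configurations $f^{-1}(w)$, $w\in B$, has a monodromy $\pi_1(B)\to\mathcal M_0^m$. Near a point of local degree $e$, the map $f$ is $\zeta\mapsto\zeta^e$. So, as $w$ traverses a boundary circle, the $e$ nearby points make $1/e$ of a turn.

Each boundary monodromy is thus a product of disjointly supported elements, one for each preimage of the branch value. These elements are conjugate to $(\sigma_1\cdots\sigma_{e-1})^{\pm1}$, with the same sign throughout. Lemma 1 gives

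$$|(m-2)\phi(\sigma_1\sigma_2)+2\phi(\sigma_1)|\le D(\phi).$$

Together with (3), this yields

$$|\phi((\sigma_1\sigma_2)^6)|\le\Big(\frac6{m-2}+\frac{12}{m(m-1)}\Big)D(\phi).$$

The image of $t_{s_1}$ is conjugate to $(\sigma_1\sigma_2)^6$, so Bavard duality finishes the proof. ∎

## 5. Proof of Theorem B

Let $g\ge3$, and fix a homogeneous quasimorphism $\phi$ on $\mathcal M_g$. For a curve $c$, abbreviate $\phi(t_c)$ to $\phi(c)$. Put $\tau_h=\phi(s_h)$ for $h=0,1,2$. By conjugation invariance, these numbers depend only on the topological types of the curves. Replacing $\phi$ by $-\phi$ if necessary, assume $\tau_0\ge0$. By Bavard duality it suffices to prove

$$D(\phi)\ge(6(g-1)+2q)\,\tau_0. \tag{4}$$

For a subsurface $Y\subset\Sigma_g$, let $D(Y)$ be the defect of $\phi$ on the subgroup of mapping classes supported in $Y$. The use of commuting subgroups in the next lemma goes back to Kotschick [Kt].

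**Lemma 4.** If $Y_1,\dots,Y_r\subset Y$ have disjoint interiors, then $D(Y)\ge\sum_iD(Y_i)$.

*Proof.* Let $x_i,y_i$ be supported in $Y_i$. Elements with different indices commute, so

$$\delta\Big(\prod_i x_i,\prod_i y_i\Big)=\sum_i\delta(x_i,y_i).$$

Since $\delta(y^{-1},x^{-1})=-\delta(x,y)$, we can choose each summand arbitrarily close to $+D(Y_i)$. ∎

### 5.1. Local estimates

We use the braid, chain and lantern relations [FM].

**The one-holed torus.** Let $b$ and $c$ meet once. Then $z=(t_ct_b)^3$ commutes with $t_b$ and $t_c$, and $z^2$ is the twist about the boundary of a neighbourhood of $b\cup c$. So $\phi(z)=\tau_1/2$.

The braid relation gives $z=t_ct_b^2t_ct_b^2$. Hence $t_ct_b^4$ is conjugate to $t_b^2t_ct_b^2=t_c^{-1}z$, and $\phi(t_ct_b^4)=\tau_1/2-\tau_0$. Therefore

$$\delta(t_c,t_b^4)=6\tau_0-\tfrac12\tau_1. \tag{5}$$

In particular, $D(Y)\ge6\tau_0-\frac12\tau_1$ for every one-holed torus $Y$, as in [Mo1].

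**The lantern.** Let $x$ and $y$ be essential curves with geometric intersection number two in a four-holed sphere with boundary $e_1,\dots,e_4$. They split the boundary components into pairs in two different ways. The lantern relation reads $t_xt_yt_w=t_{e_1}t_{e_2}t_{e_3}t_{e_4}$, where $w$ realizes the third splitting. Since $t_w$ commutes with the boundary twists,

$$\delta(t_x,t_y)=\phi(x)+\phi(y)+\phi(w)-\sum_i\phi(e_i). \tag{6}$$

The next lemma combines (5) and (6) on subsurfaces that overlap, where Lemma 4 does not apply.

**Lemma 5.** Let $Y\subset\Sigma_g$ be a connected subsurface of genus one, and let $u,v$ be two of its boundary components. Let $y$ be a curve that cobounds a pair of pants in $Y$ with $u$ and $v$. Then

$$D(Y)\ge6\tau_0-\tfrac12\tau_1+\phi(u)+\phi(v)-\phi(y).$$

*Proof.* By the classification of surfaces, we may model $Y$ on $\mathbb R^2/\mathbb Z^2$ with small discs removed, as follows. The holes $u,v$ are centred at $(0,\pm\frac1{10})$. Any other holes lie near $(0,\frac12)$. The curve $y$ is the circle of radius $\frac15$ about the origin.

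Let $c$ and $a_\pm$ be the horizontal circles at heights $0$ and $\pm\frac14$. Let $b$ be the vertical circle with first coordinate $\frac12$. Then $b$ meets each of $c,a_+,a_-$ once and is disjoint from $y$.

The strip between $a_-$ and $a_+$ containing $c$ is a four-holed sphere with boundary $a_+,a_-,u,v$. In it, $c$ and $y$ meet twice. The third lantern curve $w$ separates $a_+$ from $a_-$ in the strip, so it meets $b$ an odd number of times. Thus $c,w,a_+,a_-$ are all nonseparating in $\Sigma_g$, and (6) becomes

$$\delta(t_c,t_y)=\phi(y)-\phi(u)-\phi(v).$$

Since $t_y$ commutes with $t_b$,

$$\begin{aligned}\delta(t_ct_y,\ t_y^{-1}t_b^4)&=\phi(t_ct_y)-\phi(t_y)+\phi(t_b^4)-\phi(t_ct_b^4)\\&=\delta(t_c,t_b^4)-\delta(t_c,t_y).\end{aligned}$$

The left side is at most $D(Y)$. Now apply (5). ∎

### 5.2. Segments

For $1\le k\le g-1$, a *$k$-segment* is a connected subsurface of $\Sigma_g$ of genus $k$ with two boundary components and connected complement. Its boundary curves, which we call its *ends*, are nonseparating.

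All $k$-segments are equivalent under $\mathcal M_g$, so they have a common value $d_k=D(Y)$. A $(j+k)$-segment is the union of a $j$-segment and a $k$-segment. Hence Lemma 4 gives

$$d_{j+k}\ge d_j+d_k,\qquad D(\phi)\ge d_{g-1}. \tag{7}$$

**Lemma 6.** Whenever the segment in question exists, the following inequalities hold.

* (a) $d_1\ge 8\tau_0-\frac32\tau_1$.
* (b) $d_1\ge5\tau_0$.
* (c) $d_2\ge12\tau_0$.
* (d) $d_2\ge12\tau_0+\tau_1-\tau_2$.
* (e) $d_3\ge18\tau_0-\frac32\tau_1+2\tau_2$.

*Proof.* (a) Apply Lemma 5 with $u,v$ the two ends. The curve $y$ bounds a one-holed torus.

(b) This is the computation of [Mo1]. A $1$-segment is a neighbourhood of a chain $b,c,b'$. Put $e=t_bt_{b'}$. By the braid relations, $(t_ce)^2$ commutes with $e$. By the chain relation, $(t_ce)^4$ is the product of the twists about the two ends. Hence

$$\phi(t_c^2e)=\phi(t_cet_c)=\phi((t_ce)^2)-\phi(e)=\tau_0-2\tau_0,$$

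and $\delta(t_c^2,e)=5\tau_0$.

In the remaining cases we cut the segment into pieces and add their contributions by Lemma 4.

(c) Cut a $2$-segment into a one-holed torus with boundary $v$ and a three-holed torus. Apply Lemma 5 to the latter, with $u$ an end. Then $y$ is homologous to $u$ up to sign, so it is nonseparating. The three-holed torus contributes $6\tau_0+\frac12\tau_1$, and the one-holed torus contributes $6\tau_0-\frac12\tau_1$.

(d) Cut a $2$-segment into two one-holed tori and a four-holed sphere. One of the three lantern curves bounds a genus two subsurface, and the other two are nonseparating. By (6), the sphere contributes $|\tau_2-2\tau_1|\ge2\tau_1-\tau_2$. The two tori contribute $12\tau_0-\tau_1$.

(e) Cut a $3$-segment along nested curves $v_1$ and $v_2$ that bound subsurfaces of genus one and two inside it. There are three pieces.

* The one-holed torus bounded by $v_1$ contributes $6\tau_0-\frac12\tau_1$.
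* For the two-holed torus between $v_1$ and $v_2$, apply Lemma 5 with $(u,v)=(v_1,v_2)$. Here $\phi(y)=\tau_1$, so the contribution is $6\tau_0-\frac12\tau_1+\tau_2$.
* For the remaining three-holed torus, apply Lemma 5 with $u$ an end and $v=v_2$. Here $y$ is nonseparating, so the contribution is again $6\tau_0-\frac12\tau_1+\tau_2$.

The sum of the three contributions is the stated bound. ∎

### 5.3. Eliminating $\tau_1$ and $\tau_2$

Suppose $g\ge6$. By (7), the combinations (b)+2(d), (d)+(e) and (a)+2(d) give

$$\begin{aligned}d_5&\ge29\tau_0+2\tau_1-2\tau_2,\\ d_5&\ge30\tau_0-\tfrac12\tau_1+\tau_2,\\ d_5&\ge32\tau_0+\tfrac12\tau_1-2\tau_2.\end{aligned}$$

Adding these with weights $1,6,2$ gives $9d_5\ge273\tau_0$. In particular,

$$d_5\ge30\tau_0. \tag{8}$$

Suppose $g\ge23$. The combination (a)+6(d)+3(e) has total genus $1+12+9=22$, and its $\tau_1$ and $\tau_2$ terms cancel. So

$$d_{22}\ge(8+72+54)\tau_0=134\tau_0. \tag{9}$$

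We now prove (4).

**Case $g\ge5$.** Write $g-1=22q+r$. The definition of $q$ gives $r\ge4$, so $r$ is a sum of $2$'s and $5$'s. By (c), (7), (8) and (9),

$$D(\phi)\ge(134q+6r)\tau_0=(6(g-1)+2q)\tau_0.$$

**Case $g=3$.** Here $q=0$, and (4) follows directly from (c).

**Case $g=4$.** Cut $\Sigma_4$ into four one-holed tori and a four-holed sphere. All three lantern curves bound subsurfaces of genus two. By (5), (6) and Lemma 4,

$$D(\phi)\ge4\big(6\tau_0-\tfrac12\tau_1\big)+(4\tau_1-3\tau_2)=24\tau_0+2\tau_1-3\tau_2.$$

From (e) and from (b)+(d) we also have

$$D(\phi)\ge18\tau_0-\tfrac32\tau_1+2\tau_2,\qquad D(\phi)\ge17\tau_0+\tau_1-\tau_2.$$

Adding these three inequalities with weights $1,2,1$ gives $4D(\phi)\ge77\tau_0$. So $D(\phi)\ge18\tau_0$, which is (4).

This proves Theorem B. ∎
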